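\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{prop*}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\fbar}{\overline f}

\title[Kakutani inequivalence just above linear complexity]
{A short proof of Kakutani inequivalence just above linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cyr, Johnson, Kra, and \c{S}ahin proved that a minimal subshift of barely
superlinear complexity can carry two ergodic measures, exactly one of which is
loosely Bernoulli. We give a short, self-contained proof. The edit distance
estimate comes from the Cauchy--Schwarz inequality, and the two measures are
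singled out by the frequency of one letter.
\end{abstract}

\maketitle

\section{Low complexity and Kakutani equivalence}

\subsection{Constraints imposed by linear complexity}
A subshift $X$ with few words has little room for different kinds of invariant
measures. Suppose that $X$ is minimal and that the number $P_X(n)$ of its words
of length $n$ grows linearly. Then $X$ has finitely many ergodic measures, by
work of Boshernitzan~\cite{Bos}, and each of them has finite rank, by work of
Ferenczi~\cite{Fer}. Such restrictions tend to disappear once any superlinear
growth is allowed. One can then have uncountably many ergodic
measures~\cite{CK}, any Choquet simplex of invariant measures~\cite{CD}, or a
mixing measure~\cite{Cr}.

\subsection{Kakutani equivalence and Feldman's example}
Two ergodic systems are \emph{Kakutani equivalent} if they have isomorphic first
return maps to suitable sets of positive measure. Among aperiodic systems, the
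class of the irrational rotations consists of the zero entropy \emph{loosely
Bernoulli} systems, those in which most long words are close to one another in
the edit distance $\fbar$ (see~\cite{Fel,Kat,ORW}). Finite rank systems are
loosely Bernoulli~\cite{ORW}, so all ergodic measures on a minimal subshift of
linear complexity are Kakutani equivalent.

Feldman~\cite{Fel} found a zero entropy system outside this class. Each of his
words cycles through the words of the previous stage, and words that cycle at
very different speeds cannot be matched well. His estimate has been refined by
Gerber and Kunde~\cite{GK}, and it remains the usual tool for such examples;
see~\cite{BKK} for a recent use.

\subsection{The threshold theorem}
Cyr, Johnson, Kra, and \c{S}ahin~\cite[Theorem~1.1]{CJKS} adapted Feldman's
example to show that inequivalent measures appear immediately above linear
complexity. We prove their theorem in the following form.

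\begin{theorem}\label{thm:main}
Let $(p_n)$ be a sequence with $p_n/n\to\infty$. There is a minimal subshift
$X\subset\{0,1\}^\Z$ of zero topological entropy with
\[
\liminf_{n\to\infty}\frac{P_X(n)}{p_n}=0
\]
that carries a loosely Bernoulli ergodic measure $\mu$ and a non-loosely
Bernoulli ergodic measure $\nu$.
\end{theorem}

In~\cite{CJKS} the alphabet is larger, and $(p_n)$ is also assumed to be
non-decreasing and subexponential.

The design of the example comes from earlier work. Cycling at different speeds,
and analyzing a match by cutting it along runs of a repeated word, are Feldman's
ideas. From~\cite{CJKS} we take the additional, nearly periodic word $c_k$ that
produces $\mu$, the plan of counting words at the length of the shortest run,
and the use of ergodic components of empirical limits.

The proof is shorter for three reasons. First, we normalize the length of a
common subsequence by the geometric mean of the lengths of the two words. The
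resulting quantity satisfies an averaging inequality (Lemma~\ref{lem:average}),
which replaces Feldman's nested analysis of a match; we are not aware of an
earlier use of this inequality. Second, the frequency of the letter $0$ decides
whether an ergodic measure is loosely Bernoulli, and this replaces the estimates
in~\cite{CJKS} for the measures of the words of each stage. Third, $c_k$ is
repeated in the same way as the other words, so no extended Feldman words are
needed and the complexity count has no cases.

\subsection{Guide to the paper}
Section~\ref{sec:background} fixes notation and Section~\ref{sec:construction}
defines $X$. Sections~\ref{sec:nlb} and~\ref{sec:lb} determine which ergodic
measures on $X$ are loosely Bernoulli, and Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:proof}. The Appendix, which is not needed for the theorem,
shows that the lower limit is in fact a limit.

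\section{Background}\label{sec:background}

\subsection{Symbolic systems}
A \emph{subshift} is a nonempty closed set $X\subset\{0,1\}^\Z$ that is
invariant under the left shift $\sigma$. The length of a word $w$ is $|w|$. A
\emph{subword} consists of consecutive letters, while a \emph{subsequence} need
not. We write $[w]$ for the set of $x\in X$ with $x_0\cdots x_{|w|-1}=w$, and
$[W]=\bigcup_{w\in W}[w]$. By the ergodic theorem, every ergodic measure $\xi$
on $X$ has a \emph{generic point}: a point $x\in X$ such that
$\{j\ge0\colon\sigma^jx\in[W]\}$ has density $\xi([W])$ for every finite set of
words $W$.

\subsection{Complexity}
Let $\CL_n(X)$ be the set of words of length $n$ that occur in $X$, and let
$P_X(n)=|\CL_n(X)|$. The subshift is minimal if and only if every word that
occurs in $X$ occurs in every point of $X$. Its topological entropy is
$\lim_n\frac1n\log P_X(n)$, and if this is zero then every invariant measure has
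zero entropy.

\subsection{Loosely Bernoulli}
Let $\lambda(u,v)$ be the length of a longest common subsequence of the words
$u$ and $v$. When $|u|=|v|=n$, set $\fbar(u,v)=1-\lambda(u,v)/n$. We use the
same definition as~\cite{CJKS}.

\begin{definition}\label{def:lb}
An ergodic measure $\xi$ of zero entropy on $X$ is \emph{loosely Bernoulli} if,
for each $\varepsilon>0$ and all sufficiently large $n$, some set
$W\subset\CL_n(X)$ satisfies $\xi([W])>1-\varepsilon$ and
$\fbar(u,v)<\varepsilon$ for all $u,v\in W$.
\end{definition}

\section{The construction}\label{sec:construction}

\subsection{The words}
If $|w|$ divides $m$, we write $w^{[m]}=w^{m/|w|}$ for the power of $w$ that has
length $m$, and we call it a \emph{run}. Set $N_k=2\cdot20^k$, so that
\begin{equation}\label{eq:sum}
\sum_{k\ge1}\frac1{N_k}=\frac1{38}.
\end{equation}
We define lists $\CB_k=(b_{k,0},\dots,b_{k,N_k-1})$ of $N_k$ words, starting
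from $\CB_0=(0,1)$. The first word $b_{k,0}$ is also denoted $c_k$, and the
others are the \emph{Feldman words} of stage $k$. Let $L_k$ be the greatest
length of a word in $\CB_k$.

Given $\CB_k$, choose a common multiple $q_k$ of the lengths of its words, so
large that
\begin{equation}\label{eq:q}
q_k\ge N_{k+1}(L_k+N_k)
\qquad\text{and}\qquad
p_n\ge N_{k+1}^3\,n\ \text{ for all }n\ge q_k.
\end{equation}
Then define $\CB_{k+1}$ by
\begin{align*}
b_{k+1,i}&=b_{k,0}^{[q_k^i]}\,b_{k,1}^{[q_k^i]}\cdots b_{k,N_k-1}^{[q_k^i]}
\qquad\text{for }1\le i<N_{k+1},\\
c_{k+1}&=c_k^{[q_k^2]}\,b_{k+1,1}.
\end{align*}
Thus $b_{k+1,i}$ consists of $N_k$ runs of length $q_k^i$. Every word of
$\CB_{k+1}$ is a concatenation of words of $\CB_k$ in which all of them appear,
and its length is at least $q_k$, which tends to infinity.

\subsection{The subshift}
Let $X$ be the set of $x\in\{0,1\}^\Z$ such that each finite subword of $x$
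occurs in some $c_j$. Since $|c_j|\to\infty$, this is a subshift.

\begin{prop}\label{prop:minimal}
For each $k$, every point of $X$ is a concatenation of words of $\CB_k$ and
contains all of these words. The subshift $X$ is minimal.
\end{prop}

\begin{proof}
As $c_j$ is a prefix of $c_{j+1}$, each subword of $x\in X$ occurs in some $c_j$
with $j\ge k$, and hence in a concatenation of words of $\CB_k$. The bi-infinite
concatenations of these words form a closed shift-invariant set, so $x$ is one
of them. Applying this to $k+1$ shows that $x$ contains every word of $\CB_k$.
In particular $x$ contains every $c_k$, and so every word that occurs in $X$.
\end{proof}

\subsection{The frequency of zeros}
Let $\alpha_k$ be the proportion of zeros in $c_k$. All Feldman words of stage
$k$ have the same proportion of zeros $\beta_k$, given by $\beta_0=0$ and
$\beta_{k+1}=\beta_k+(\alpha_k-\beta_k)/N_k$. Thus $\alpha_0=1$,
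$\beta_1=\frac12$, and
\[
|\alpha_{k+1}-\alpha_k|\le\frac{|b_{k+1,1}|}{|c_{k+1}|}\le\frac{N_k}{q_k}
\le\frac1{N_{k+1}},
\qquad
|\beta_{k+1}-\beta_k|\le\frac1{N_k}.
\]
By~\eqref{eq:sum}, we have $\alpha_k\ge1-\frac1{38}$ and
$\beta_k\le\frac12+\frac1{38}$ for all $k$, and the two sequences converge to
limits $\alpha>\beta$.

\begin{lemma}\label{lem:density}
Let $x$ be generic for an ergodic measure $\xi$ on $X$. For each $k$, fix any
decomposition of $x$ into words of $\CB_k$. Then the positions $j\ge0$ covered
by the Feldman words of this decomposition have a density $t_k$, and
\[
\lim_{k\to\infty}t_k=\frac{\alpha-\xi([0])}{\alpha-\beta}.
\]
In particular, $\xi([0])\le\alpha$.
\end{lemma}

\begin{proof}
If Feldman words cover a proportion $\tau_M$ of $[0,M)$, then the proportion of
zeros in $x_0\cdots x_{M-1}$ is $\tau_M\beta_k+(1-\tau_M)\alpha_k+O(L_k/M)$.
This tends to $\xi([0])$ as $M\to\infty$, so $\tau_M$ tends to
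$t_k=(\alpha_k-\xi([0]))/(\alpha_k-\beta_k)$. Now let $k\to\infty$.
\end{proof}

\subsection{Counting words}
By Proposition~\ref{prop:minimal} at stage $k+1$, every point of $X$ is a
concatenation of the $N_k$ runs $b_{k,h}^{[q_k]}$, all of length $q_k$. A subword
of length $q_k$ is determined by two consecutive runs and a starting position in
the first of them. Therefore
\begin{equation}\label{eq:count}
P_X(q_k)\le N_k^2\,q_k.
\end{equation}
The right side is at most $q_k^3$, so $X$ has zero topological entropy.

\section{Non-loosely Bernoulli measures}\label{sec:nlb}

\subsection{Measures with few zeros}
In this section we prove:

\begin{theorem}\label{thm:nlb}
An ergodic measure $\xi$ on $X$ with $\xi([0])<\alpha$ is not loosely Bernoulli.
\end{theorem}

It rests on the following estimate, which is proved after the theorem.

\begin{prop}\label{prop:far}
Let $k\ge1$ and $1\le i<j<N_k$. If $u$ and $v$ are subwords of length $20L_k$ of
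powers of $b_{k,i}$ and $b_{k,j}$, respectively, then $\fbar(u,v)>\frac1{10}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:nlb}]
Take $x$ and $t_k$ as in Lemma~\ref{lem:density}, so that $t_k\to t$ for some
$t\in(0,1]$. Let $k\ge1$ and $n=20L_k$, and suppose that $W\subset\CL_n(X)$
satisfies $\fbar(u,v)<\frac1{10}$ for all $u,v\in W$.

By Proposition~\ref{prop:far}, there is at most one index $h\ge1$ for which a
power of $b_{k,h}$ has a subword in $W$. So in each Feldman word of stage $k+1$,
at least $N_k-2$ of the $N_k$ runs have no subword in $W$. Each run has length
at least $q_k\ge N_{k+1}L_k=N_kn$, and all but its last $n-1$ positions begin a
word of length $n$ inside the run. Hence, among the positions of any Feldman
word of stage $k+1$ in $x$, a proportion of at least
\[
\Bigl(1-\frac2{N_k}\Bigr)\Bigl(1-\frac1{N_k}\Bigr)\ge\frac12
\]
begin a word of length $n$ that is not in $W$. Since $x$ is generic, it follows
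that $\xi([W])\le1-t_{k+1}/2$. Thus the condition in Definition~\ref{def:lb}
fails for $\varepsilon=t/10$ and $n=20L_k$, for all large $k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:far}: an averaging inequality}
For nonempty words $a$ and $b$, define
\[
\kappa(a,b)=\sup_{r,s\ge1}\frac{\lambda(a^r,b^s)^2}{|a^r|\,|b^s|}.
\]
This quantity is symmetric and lies in $[0,1]$.

\begin{lemma}\label{lem:average}
If $b=w_1^{[m]}\cdots w_N^{[m]}$, then for every nonempty word $a$,
\[
\kappa(a,b)\le\frac1N\sum_{h=1}^N\kappa(a,w_h)+\frac{|a|}m.
\]
\end{lemma}

\begin{proof}
Fix $r,s\ge1$, and match the letters of $a^r$ and $b^s$ along a longest common
subsequence. The word $b^s$ consists of $sN$ runs; put $\kappa_j=\kappa(a,w_h)$
if the $j$th run is $w_h^{[m]}$. Since the match preserves order, we can cut
$a^r$ into $sN$ consecutive, possibly empty, pieces so that the letters matched
into the $j$th run lie in the $j$th piece.

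Of the $r$ copies of $a$, remove those that are split by a cut. The number $e$
of letters removed is at most $sN|a|$. What remains of the $j$th piece is a
possibly empty power of $a$, of some length $\ell_j$, so at most
$\sqrt{\ell_j m\kappa_j}$ of its letters are matched. By the Cauchy--Schwarz
inequality,
\begin{align*}
\lambda(a^r,b^s)^2
&\le\Bigl(e+\sum_j\sqrt{\ell_j}\sqrt{m\kappa_j}\Bigr)^2
\le\Bigl(e+\sum_j\ell_j\Bigr)\Bigl(e+m\sum_j\kappa_j\Bigr)\\
&\le|a^r|\Bigl(sN|a|+sm\sum_{h=1}^N\kappa(a,w_h)\Bigr).
\end{align*}
Dividing by $|a^r|\,|b^s|=|a^r|\,sNm$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
Let $\theta_k$ be the average of $\kappa(b_{k,g},b_{k,h})$ over all $N_k^2$
pairs $(g,h)$. Since $\kappa(0,1)=0$, we have $\theta_0=\frac12$. Let $k\ge0$
and $1\le i<j<N_{k+1}$. Apply Lemma~\ref{lem:average} first with
$(a,b)=(b_{k+1,i},b_{k+1,j})$, and then with $(a,b)=(b_{k,h},b_{k+1,i})$ for
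each $h$. Using~\eqref{eq:q}, we obtain
\begin{equation}\label{eq:step}
\begin{split}
\kappa(b_{k+1,i},b_{k+1,j})
&\le\frac1{N_k}\sum_{h=0}^{N_k-1}\kappa(b_{k+1,i},b_{k,h})
  +\frac{N_kq_k^i}{q_k^j}\\
&\le\theta_k+\frac{L_k}{q_k}+\frac{N_k}{q_k}
\le\theta_k+\frac1{N_{k+1}}.
\end{split}
\end{equation}
By symmetry, this covers all pairs of indices at stage $k+1$ except those with
equal entries or a zero entry, which form a proportion of at most $3/N_{k+1}$.
Hence $\theta_{k+1}\le\theta_k+4/N_{k+1}$. By induction and~\eqref{eq:sum}, the
last expression in~\eqref{eq:step} is therefore at most
$\frac12+\frac4{38}<\bigl(\frac45\bigr)^2$ for every $k$.

Now let $k,i,j,u,v$ be as in the statement, and put $n=20L_k$. The words $u$ and
$v$ lie in powers of $b_{k,i}$ and $b_{k,j}$ of length at most
$n+2L_k=\frac{11}{10}n$. Thus
$\lambda(u,v)\le\frac45\cdot\frac{11}{10}n<\frac9{10}n$.
\end{proof}

\section{Loosely Bernoulli measures}\label{sec:lb}

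When the frequency of zeros is $\alpha$, a generic point consists almost
entirely of copies of $c_k$, and these can be matched with one another.

\begin{theorem}\label{thm:lb}
An ergodic measure $\xi$ on $X$ with $\xi([0])=\alpha$ is loosely Bernoulli.
\end{theorem}

\begin{proof}
Take $x$ and $t_k$ as in Lemma~\ref{lem:density}, so that $t_k\to0$. Given
$0<\varepsilon<1$, fix $k$ with $t_k<\varepsilon^2/2$. For
$n\ge4L_k/\varepsilon$, let $W$ be the set of words in $\CL_n(X)$ that have as a
subsequence a power of $c_k$ of length greater than $(1-\varepsilon)n$. Any
$u,v\in W$ share the shorter of their two powers, so $\fbar(u,v)<\varepsilon$.

On average over $j\ge0$, Feldman words of stage $k$ cover $t_kn$ positions of
$[j,j+n)$. By Markov's inequality, the set of $j$ for which they cover at least
$\varepsilon n/2$ positions has upper density at most
$2t_k/\varepsilon<\varepsilon$. For every other $j$, the copies of $c_k$ in the
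decomposition that lie entirely inside $[j,j+n)$ have total length greater than
\[
n-\varepsilon n/2-2L_k\ge(1-\varepsilon)n,
\]
and so $\sigma^jx\in[W]$. Since $x$ is generic, $\xi([W])>1-\varepsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We showed in Section~\ref{sec:construction} that $X$ is minimal and has zero
entropy. By~\eqref{eq:q} and~\eqref{eq:count}, we have
$P_X(q_k)/p_{q_k}\le1/N_{k+1}\to0$.

By Proposition~\ref{prop:minimal}, there are points $y_k\in[c_k]$. Any weak*
limit point of the measures
\[
\frac1{|c_k|}\sum_{j=0}^{|c_k|-1}\delta_{\sigma^jy_k}
\]
is invariant and gives mass $\alpha$ to $[0]$. Using $b_{k,1}$ in place of
$c_k$, we likewise obtain an invariant measure giving mass $\beta$ to $[0]$. The
ergodic decompositions of these two measures yield ergodic measures $\mu$ and
$\nu$ with $\mu([0])\ge\alpha$ and $\nu([0])\le\beta<\alpha$.
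Lemma~\ref{lem:density} forces $\mu([0])=\alpha$. Hence $\mu$ is loosely
Bernoulli by Theorem~\ref{thm:lb}, and $\nu$ is not, by Theorem~\ref{thm:nlb}.
\end{proof}

\section*{Appendix: the complexity at all lengths}

The bound in Theorem~\ref{thm:main}, like the one in~\cite{CJKS}, concerns a
subsequence of lengths. The same subshift satisfies it at all large lengths.

\begin{prop*}
For the subshift $X$ of Section~\ref{sec:construction}, we have
$P_X(n)/p_n\to0$.
\end{prop*}

\begin{proof}
Let $q_k\le n\le q_{k+1}$, and view the points of $X$ as concatenations of the
runs $w^{[q_{k+1}]}$ with $w\in\CB_{k+1}$. At most $N_{k+1}^2n$ words of length
$n$ meet two of these runs. Every other word of length $n$ occurs in the
periodic sequence $\cdots www\cdots$ for some $w\in\CB_{k+1}$.

Each such $w$, including $c_{k+1}$, is a product of $N_k$ powers, one of each
word of $\CB_k$. So in its periodic sequence, at most $N_kn$ words of length $n$
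cross a junction between two powers, and at most $N_kL_k\le N_kn$ lie within a
single power. Together with~\eqref{eq:q}, this gives
\[
P_X(n)\le N_{k+1}^2n+2N_{k+1}N_kn\le2N_{k+1}^2n\le\frac{2p_n}{N_{k+1}}.
\qedhere
\]
\end{proof}

\end{document}
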